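\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{informaltheorem}{Informal Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newenvironment{prevproof}[2]{\medskip\noindent{\em Proof of #1~\ref{#2}:}}{\hfill$\Box$\medskip}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\inr}{\mathrm{in}}
\newcommand{\problem}[1]{\medskip\noindent\framebox{\begin{minipage}{0.97\textwidth}#1\end{minipage}}\medskip}

\title{Reducing Revenue to Zero-Sum Welfare Maximization, and Back}
\author{Claude}
\date{Autonomous unpublished manuscript}

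\begin{document}
\maketitle

\begin{abstract}
Cai, Daskalakis and Weinberg~\cite{CDW13a} turned an $\alpha$-approximation for welfare into an $\alpha$-approximation for revenue in multi-dimensional Bayesian auctions. Their reduction and its later refinements need the welfare algorithm to keep its ratio on every input, negative weights included. When feasibility is not downwards-closed, this can be NP-hard for every $\alpha>0$ although welfare itself is trivial. We show that it is enough to achieve the ratio {\em in total over each list of weight vectors that sums to zero}. Such an algorithm yields an exactly Bayesian incentive compatible mechanism with a $(1-\epsilon)\alpha$ fraction of the optimal revenue. We also prove an approximation-preserving converse, so the two problems have the same approximation threshold on every class of constraints closed under taking disjoint copies. Two applications lie outside the reach of the earlier reductions. For bipartite cut constraints the threshold for revenue is the reciprocal of Grothendieck's constant, with hardness based on Unique Games. For quadratic valuations over $n$ items, revenue has an $\Omega(1/\log n)$-approximation.
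\end{abstract}

\section{Introduction}\label{sec:intro}

A seller who knows only the distributions of her bidders' values would like to find the auction of highest expected revenue. For one item, Myerson~\cite{Myerson} showed that she should transform the bids and then maximize welfare. Cai, Daskalakis and Weinberg gave an algorithmic counterpart for many items under arbitrary constraints~\cite{CDW12}, and then one that tolerates approximation~\cite{CDW13a}. This paper determines how much must be asked of the welfare algorithm in such a reduction.

We describe the seller's options by a set system $\F\subseteq 2^E$ with $\emptyset\in\F$, and identify sets with their indicator vectors. A {\em valuation} is a vector $v\in\mathbb{Q}^E$ with $v\cdot S\ge0$ for all $S\in\F$. Three examples will recur.
\begin{enumerate}
\item {\em Additive bidders.} Here $E=[m]\times[n]$, and bidder $i$ has values in $[0,1]$ for the elements $(i,j)$ and value $0$ elsewhere. This is the setting of the main theorem of~\cite{CDW13a}.
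\item {\em Bipartite cuts.} Here $E$ is the edge set of a bipartite graph. The seller puts each vertex in one of two states, and provides the edges whose ends differ. So $\F$ consists of the cuts.
\item {\em Quadratic valuations.} Here $E$ consists of $n$ items and all pairs of items, and a feasible set is a bundle together with the pairs inside it. This models a buyer with pairwise complements and substitutes, or many such bidders who share the bundle as a public project.
\end{enumerate}

\problem{\textbf{Multi-Dimensional Mechanism Design Problem, MDMDP($\F$):} The input lists, for each of $m$ independent bidders, finitely many valuations and their probabilities. Among Bayesian incentive compatible (BIC), individually rational (IR) mechanisms that allocate sets in $\F$, find one of largest expected revenue. We call this revenue $\opt$.}

Write $h(w)=\max_{S\in\F}w\cdot S$. The main theorem of~\cite{CDW13a} gives an $\epsilon$-BIC mechanism with revenue $\alpha(\opt-\epsilon)$, from black-box access to an algorithm $A$ with outputs in $\F$ such that
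\begin{equation}\label{eq:old}
\Ex[w\cdot A(w)]\ \ge\ \alpha\, h(w)\qquad\text{for every } w\in\mathbb{Q}^E .
\end{equation}
Cai, Oikonomou, Velegkas and Zhao~\cite{COVZ} later made the mechanism exactly BIC, under the same hypothesis.

As~\cite{CDW13a} points out, negative coordinates make~\eqref{eq:old} a real restriction once $\F$ is not downwards-closed. In Examples~2 and~3, welfare for non-negative weights is maximized by taking all of $E$, yet achieving~\eqref{eq:old} is NP-hard for every constant $\alpha>0$ (Proposition~\ref{prop:void}). The known reductions therefore say nothing there. We replace~\eqref{eq:old} by the following problem.

\problem{\textbf{Zero-Sum Welfare, ZSW($\F$):} Given $w^1,\ldots,w^r\in\mathbb{Q}^E$ with $\sum_j w^j=0$, find $S^1,\ldots,S^r\in\F$ maximizing $\sum_j w^j\cdot S^j$. We call the optimum $W=\sum_j h(w^j)$.}

The exact problem splits into $r$ separate ones. The approximate problem does not, because an algorithm may earn a negative amount on some vectors and recover it on others. A common way for this to happen is the following.

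\begin{definition}\label{def:centered}
An algorithm $A$ with outputs in $\F$ is {\em $\alpha$-centered} if there is a point $z\in\conv(\F)$ such that
\[
\Ex[w\cdot A(w)]-w\cdot z\ \ge\ \alpha\,\big(h(w)-w\cdot z\big)\qquad\text{for every } w\in\mathbb{Q}^E .
\]
As in~\cite{CDW13a}, a {\em virtual implementation} of $A$ is an allocation rule that runs $A$, possibly with its coins fixed, on $\sum_i f_i(t_i)$, where $f_i$ maps the types of bidder $i$ to weight vectors.
\end{definition}

Hypothesis~\eqref{eq:old} is the case $z=0$. Other centers express guarantees on the advantage over a random solution. The terms $w\cdot z$ cancel over a zero-sum list, so every $\alpha$-centered algorithm is an $\alpha$-approximation for ZSW. Our two results are stated formally in Section~\ref{sec:theorems}.

\begin{informaltheorem}
For every $\F$, black-box access to an $\alpha$-approximation for ZSW($\F$) gives a polynomial-time $(1-\epsilon)\alpha$-approximation for MDMDP($\F$). The mechanism is exactly BIC and ex-post IR. If the black box is $\alpha$-centered, the allocation rule is a distribution over its virtual implementations.
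\end{informaltheorem}

Let $\F^N$ be the set system on $N$ disjoint copies of $E$ whose members restrict to a member of $\F$ on each copy. We call it a {\em power} of $\F$.

\begin{informaltheorem}
An $\alpha$-approximation for single-bidder MDMDP on the powers of $\F$ gives a polynomial-time $(\alpha-\epsilon)$-approximation for ZSW($\F$). Hence revenue and zero-sum welfare have the same approximation threshold on every class closed under powers.
\end{informaltheorem}

In Example~2 this threshold is $1/K_G$, where $K_G$ is Grothendieck's constant (Corollary~\ref{cor:cuts}). The results also have a form free of computation. If the seller is confined to a subfamily $\Q\subseteq\F$, then the fraction of revenue she retains in the worst case, over all powers, is the largest $\alpha$ such that a translate of $\alpha\,\conv(\F)$ fits inside $\conv(\Q)$ (Corollary~\ref{cor:inradius}).

\paragraph{Beyond Additive Settings:} The reduction of~\cite{CDW13a} handles non-additive bidders by introducing meta-items, with the warning that this can destroy downwards closure. Example~3 is such a case. There we obtain an $\Omega(1/\log n)$-approximation for any explicitly given distributions, and show that losing some power of $\log n$ is unavoidable (Corollary~\ref{cor:quad}).

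\paragraph{Scope:} For downwards-closed $\F$ the old and new hypotheses are equivalent, so the ratio improves only for other constraints. Our converse uses one bidder who may value all of $E$. Her item values can be made coordinatewise non-negative when the entries of the list are polynomially bounded relative to $W$, as in both applications. In general they are only non-negative on feasible sets. For approximation schemes we show that powers are unnecessary (Proposition~\ref{prop:nopower}). We do not know whether they can be avoided for $\alpha<1$.

\subsection{Approach and Techniques.}

The ellipsoid method of~\cite{CDW13a} queries the welfare algorithm in directions over which it has no control. We query only directions that come from feasible dual solutions of the revenue program. These are the {\em flows} of Cai, Devanur and Weinberg~\cite{CDevW}. The key observation is that the virtual values of a flow have a mean that is itself a valuation. A large sample of virtual value vectors can therefore be completed to a zero-sum list by one more vector, from which almost nothing can be gained. An algorithm for ZSW must then do well on the sample. We place the real bids at a random position in the sample, and optimize over flows by regret minimization.

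To obtain exact incentive compatibility, we fix each type's {\em utility} in advance and charge the realized value minus that utility. Sampling error then affects the constraint between two types only in proportion to the distance between their valuations. A simple two-option sale is strictly truthful in the same proportion, and running it with small probability absorbs the error.

For the converse, we spread the list over many copies of $E$ according to pairwise independent words, one word for each type, and add a common offset to make the values non-negative. The offset hides the list from any mechanism that serves only one scale of values. We arrange the types in geometrically growing scales, so that the offset can be charged for only once while the list can be charged for at every scale.

\subsection{Related Work}

\subsubsection{Black-Box Reductions in Mechanism Design.}
The reductions of~\cite{CDW12,CDW13a} were extended to general valuations and objectives in~\cite{CDW13b}. Bhalgat, Gollapudi and Munagala~\cite{BGM} rederived them with multiplicative weights, and our use of regret minimization follows theirs. The exactly BIC reduction of~\cite{COVZ}, which draws on the Bernoulli factories of~\cite{DHKN}, is the strongest earlier result we know of. Its revenue loss is additive, and it assumes a ratio on every virtual welfare instance. Two further ideas come from reductions for welfare: repairing sampling error by mixing in a strictly monotone rule is due to Hartline and Lucier~\cite{HL}, and hiding a real bid among sampled ones appears in Hartline, Kleinberg and Malekian~\cite{HKM}.

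\subsubsection{Reductions to Revenue Maximization.}
A converse for certain sequences of valuations was given in~\cite{CDW13b}, and used to prove hardness for a submodular bidder. Collina and Weinberg~\cite{CW} reduced the maximization of a single difference of valuations to revenue, for a range of valuation classes. By Proposition~\ref{prop:void} and Corollary~\ref{cor:cuts}, no ratio-preserving converse from single signed instances can hold for all constraints unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Our instances descend from those of Briest, Chawla, Kleinberg and Weinberg~\cite{BCKW} and Hart and Nisan~\cite{HN}, who combine well-separated types with geometric scales.

\subsubsection{Advantage over a Random Solution.}
This measure of approximation was studied by H{\aa}stad and Venkatesh~\cite{HV}. Alon and Naor~\cite{AN} made Grothendieck's inequality algorithmic. Our applications use later results on quadratic forms~\cite{CWirth,ABHKS,RS}, which are stated in Appendix~\ref{app:theorems}.

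\section{Preliminaries and notation}\label{sec:notation}

\subsection{MDMDP.}
The type sets $T_1,\ldots,T_m$ are disjoint and have $K$ elements in total. Type $b$ has probability $q_b>0$ and valuation $v_b$. Profiles $t=(t_1,\ldots,t_m)$ are drawn from the product distribution $\D$. A {\em pair} $(a,b)$ consists of two distinct types of the same bidder, and sums over $a,b$ range over ordered pairs.

For a mechanism and a type $b\in T_i$, let $\pi_b\in\conv(\F)$ be the expected allocation given $t_i=b$, and let $u_b$ be that type's expected utility. Type $a$ earns $u_b+(v_a-v_b)\cdot\pi_b$ by reporting $b$. So the mechanism is BIC and IR exactly when
\[
u_a-u_b\ge (v_a-v_b)\cdot\pi_b\ \text{ for all pairs},\qquad u_b\ge0\ \text{ for all types}.
\]
Its revenue is $\sum_b q_b(v_b\cdot\pi_b-u_b)$. It is {\em ex-post IR} if truthful bidders have non-negative utility in every realization. As in~\cite{CDW13a}, the sign of payments is unrestricted. An {\em $\alpha$-approximation} for MDMDP outputs, with probability at least $1/2$, a polynomial-time procedure that runs a BIC, IR mechanism with revenue at least $\alpha\opt$.

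\subsection{Zero-Sum Welfare.}
An {\em $\alpha$-approximation} for ZSW always returns members of $\F$, and their expected total value is at least $\alpha W$. Algorithms may toss coins of rational bias. We use the seminorm $\|w\|=\max_{S\in\F}|w\cdot S|$, and put $V=\sum_b q_b\|v_b\|$.

\begin{fact}\label{fact:basic}
(a) An $\alpha$-approximation for ZSW($\F$) gives one for ZSW($\F^N$). (b) Every member of a zero-sum list satisfies $\|w^j\|\le W$. (c) $\opt\le V\le K\cdot\opt$.
\end{fact}

\section{Flows and Responders}\label{sec:flows}

This section shows that an algorithm for ZSW can maximize the virtual welfare of any flow. The proofs, and that of Fact~\ref{fact:basic}, are in Appendix~\ref{app:flows}.

\begin{definition}
A {\em flow} assigns $\lambda_{ab}\ge0$ to each pair so that, for every type $b$,
\[
\mu_b:=q_b+\sum_a\lambda_{ab}-\sum_a\lambda_{ba}\ \ge\ 0 .
\]
Put $\psi_b(\lambda)=q_bv_b-\sum_a\lambda_{ab}(v_a-v_b)$. The {\em virtual weights} at profile $t$ are $\Phi_\lambda(t)=\sum_i\psi_{t_i}(\lambda)/q_{t_i}$.
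\end{definition}

Flows form a convex set containing $0$. The first part of the next lemma is the weak duality of~\cite{CDevW}.

\begin{lemma}\label{lem:dual}
For every flow $\lambda$:
(a) every BIC, IR mechanism has revenue at most $\sum_b\psi_b\cdot\pi_b$, and hence $\Ex[h(\Phi_\lambda(t))]\ge\opt$;
(b) the mean $g=\Ex[\Phi_\lambda(t)]=\sum_b\psi_b$ satisfies $g\cdot S\ge0$ for all $S\in\F$.
\end{lemma}

Call a randomized allocation rule $X$ a {\em $\xi$-responder} to $\lambda$ if $\Ex_{t\sim\D}[\Phi_\lambda(t)\cdot X(t)]\ge\alpha\opt-\xi$.

\begin{lemma}\label{lem:centered}
If $A$ is $\alpha$-centered, then $X_\lambda(t)=A(\Phi_\lambda(t))$ is a $0$-responder to $\lambda$.
\end{lemma}

For a general ZSW algorithm we build a list by sampling. Rare types may have very large values, so we oversample them. Let $\tilde\D$ pick one of the $K$ types uniformly, assign it to its bidder, and draw the other bidders from $\D$. Then
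\[
\omega(t):=\frac{\D(t)}{\tilde\D(t)}=\frac{K}{\sum_i 1/q_{t_i}} .
\]
Put $Z(t)=\omega(t)\Phi_\lambda(t)$ and fix an integer $\ell$.

\problem{\textbf{The rule $X_\lambda$ on profile $t$:} Choose $j\in[\ell]$ uniformly and set $t^j=t$. Draw the other profiles among $t^1,\ldots,t^\ell$ independently from $\tilde\D$. Run the ZSW algorithm on
\[
Z(t^1),\ \ldots,\ Z(t^\ell),\ -\textstyle\sum_{j'} Z(t^{j'}),
\]
and allocate the set returned in position $j$.}

\begin{lemma}\label{lem:list}
With an $\alpha$-approximation for ZSW, this rule is a $\xi$-responder for $\xi=\sqrt{K/\ell}\,\sum_b\|\psi_b\|$.
\end{lemma}

\section{Approximately Maximizing Revenue using Responders}\label{sec:revenue}

Fix $\epsilon,\eta\in(0,1)$. The proofs for this section are in Appendix~\ref{app:revenue}.

\subsection{Telling Types Apart.}
Given a vector $d$, run the ZSW algorithm $\lceil(2/\alpha)\ln(4K^2/\eta)\rceil$ times on the list $(d,-d)$. Keep the best answer $(S^+,S^-)$, and set $L(d)=(2/\alpha)\,d\cdot(S^+-S^-)$. Do this for each $d=v_b$, and for $d=v_a-v_b$ once for each unordered pair. Write $L_{ab}=L_{ba}$ for the latter values, and let $\hat V=\sum_bq_bL(v_b)$.

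\begin{lemma}\label{lem:sep}
With probability at least $1-\eta/2$, we have $L_{ab}\ge\|v_a-v_b\|$ for all pairs, and $\|v_b\|\le L(v_b)\le(2/\alpha)\|v_b\|$ for all types.
\end{lemma}

We condition on this event from now on. If $L_{ab}=0$, the two types agree on $\F$, and we merge them. Merging does not lower $\opt$, because a merged type can report a random constituent with the right conditional probabilities. A mechanism for the merged instance also serves the original one, with the same guarantees. So assume that all $L_{ab}$ are positive, and let $K$ count the remaining types. By Fact~\ref{fact:basic}(c),
\begin{equation}\label{eq:Vhat}
\opt\le V\le\hat V\le 2K\cdot\opt/\alpha .
\end{equation}
If $\hat V=0$ we give away any one output of the black box and stop.

The {\em pair mechanism} chooses a uniformly random unordered pair $\{a,b\}$. Let $(S^+,S^-)$ be the answer kept for $d=v_a-v_b$, and put $\theta=\frac12(v_a+v_b)\cdot(S^+-S^-)$. The bidder who owns the pair receives whichever option her reported type prefers: $S^+$ at price $\max(\theta,0)$, or $S^-$ at price $\max(-\theta,0)$. Nobody else pays. If there are no pairs, one fixed output of the black box is given away.

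\begin{lemma}\label{lem:pair}
The pair mechanism is ex-post IR and has non-negative revenue. For every pair $(a,b)$, type $a$ loses at least $\alpha L_{ab}/(2K^2)$ in expectation by reporting $b$.
\end{lemma}

\subsection{The Algorithm.}
Set
\[
\kappa=\frac{\epsilon\alpha}{8K^2},\qquad B=\frac{\hat V}{\kappa},\qquad \xi=\frac{\epsilon\alpha^2\hat V}{16K},\qquad \ell=\big\lceil 4K(B/\xi)^2\big\rceil .
\]
Let $R$ be the least perfect square that is at least $8(B/\xi)^2\big(K^2+\lceil\ln(12K^2/\eta)\rceil\big)$, and let $\zeta=B/(K\sqrt R)$. By~\eqref{eq:Vhat}, $\xi\le\epsilon\alpha\opt/8$.

Write $|\lambda|=\sum_{a,b}L_{ab}\lambda_{ab}$, and let $\Lambda$ be the polytope of flows with $|\lambda|\le B$. Every $\lambda\in\Lambda$ satisfies
\begin{equation}\label{eq:psi}
\sum_b\|\psi_b(\lambda)\|\le\hat V+B\le 2B .
\end{equation}
So the rule $X_\lambda$ of Lemma~\ref{lem:centered} or Lemma~\ref{lem:list} is a $\xi$-responder to $\lambda$.

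\problem{\textbf{Computing the mechanism.}
\begin{enumerate}
\item For $s=1,\ldots,R$:
\begin{enumerate}
\item Let $\lambda^s$ minimize $\sum_{s'<s}f_{s'}(\lambda)+\frac1{2\zeta}\sum_{a,b}(L_{ab}\lambda_{ab})^2$ over $\lambda\in\Lambda$.
\item For each bidder $i$ and each $b\in T_i$, draw a fresh $t_{-i}$ and let $S^s_b=X_{\lambda^s}(b,t_{-i})$.
\item Define the affine function $f_s(\lambda)=\sum_b\psi_b(\lambda)\cdot S^s_b$.
\end{enumerate}
\item Put $\hat\pi_b=\frac1R\sum_sS^s_b$. Find $u\ge0$ minimizing $\sum_bq_bu_b$ subject to
\[
u_a-u_b\ge(v_a-v_b)\cdot\hat\pi_b-\kappa L_{ab}\quad\text{for all pairs.}
\]
\end{enumerate}
\textbf{Running it on reports $t$.} With probability $\epsilon/2$, run the pair mechanism. Otherwise run the {\em main part}: choose $s\in[R]$ uniformly, allocate $S=X_{\lambda^s}(t)$, and charge each bidder $i$ the amount $v_{t_i}\cdot S-u_{t_i}$.}

If a step fails, the algorithm outputs the mechanism that allocates $\emptyset$. Let $\pi$ be the true interim allocation rule of the main part, and let $\hat f=\frac1R\sum_sf_s$.

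\begin{lemma}\label{lem:learn}
With probability at least $1-\eta/2$, all of the following hold:
\begin{enumerate}
\item[(a)] $\hat f(\lambda)\ge\alpha\opt-3\xi$ for every $\lambda\in\Lambda$;
\item[(b)] $|(v_a-v_b)\cdot(\pi_b-\hat\pi_b)|\le\kappa L_{ab}$ for every pair;
\item[(c)] $|\sum_bq_bv_b\cdot(\pi_b-\hat\pi_b)|\le\xi$.
\end{enumerate}
\end{lemma}

The slack $\kappa L_{ab}$ in Step~2 compensates for having ignored the flows outside $\Lambda$.

\begin{lemma}\label{lem:lp}
If (a) holds, the program in Step~2 is feasible, and $\sum_bq_b(v_b\cdot\hat\pi_b-u_b)\ge\alpha\opt-3\xi$.
\end{lemma}

\begin{proposition}\label{prop:correct}
If (a), (b) and (c) hold, the mechanism is BIC and ex-post IR, and its revenue is at least $(1-\epsilon)\alpha\opt$.
\end{proposition}

\section{Runtime}\label{sec:runtime}

We have $B/\xi=128K^3/(\epsilon^2\alpha^3)$, so $\ell$ and $R$ are polynomial in $K$, $1/\alpha$, $1/\epsilon$ and $\log(1/\eta)$. Step~1(a) is a strictly convex quadratic program with rational data, which can be solved exactly in polynomial time~\cite{KTK}. Its coefficients depend on earlier rounds only through the integer vectors $\sum_{s'<s}S^{s'}_b$, so bit lengths do not compound from round to round. Step~2 is a linear program of polynomial size. Each evaluation of $X_\lambda$ makes one call to the black box, on an input of polynomial length. Neither the center $z$ nor any description of $\F$ is used.

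\section{Reducing Zero-Sum Welfare to Revenue}\label{sec:converse}

Take a zero-sum list of length $r\ge2$. Pad it with zero vectors to a prime length $p\le2r$, and index it by $\mathbb{Z}_p$. Fix an integer $k\ge2$ and a rational $M>0$ with $M\ge\max_j\|w^j\|$. We build an instance with one bidder and $k^2$ types, divided into blocks $\B_1,\ldots,\B_k$ of $k$ types each. The proofs are in Appendix~\ref{app:converse}.

Let $e$ be least with $p^e\ge k^2$. Index $N=p^{e+1}\le p^2k^2$ copies of $E$ by $c=(c_0,c')\in\mathbb{Z}_p\times\mathbb{Z}_p^e$. Give the types $\tau$ distinct labels $a_\tau\in\mathbb{Z}_p^e$, and put
\[
y_\tau(c)=c_0+\langle a_\tau,c'\rangle\in\mathbb{Z}_p .
\]
For uniformly random $c$, the values $y_\tau(c)$ are uniform and pairwise independent. Let $w_\tau$ be the vector equal to $w^{y_\tau(c)}$ on copy $c$. Let $G$ have every coordinate equal to $M$, and put $g_\tau=G+w_\tau$.

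\problem{\textbf{The instance on $\F^N$:} A type $\tau\in\B_\beta$ has valuation $k^\beta g_\tau$ and probability $\nu k^{-\beta}$, where $\nu$ is the normalizing constant.}

These are valuations: on each copy, a nonempty feasible set gains at least $M$ from $G$ and loses at most $M$ to $w_\tau$. If also $M\ge\max_j\|w^j\|_\infty$, they are coordinatewise non-negative. Put $\Delta=NW/p$ and $\Gamma=MN(|E|+1)$.

\begin{lemma}\label{lem:lower}
The instance has $\opt\ge\nu k^2\Delta$.
\end{lemma}

\begin{lemma}\label{lem:upper}
Every BIC, IR mechanism for the instance has revenue at most
\[
\nu\Big(\sum_\tau w_\tau\cdot\pi_\tau+k^2MN\sqrt{p/k}+2k\Gamma\Big).
\]
\end{lemma}

Given a mechanism, run it once on each type $\tau$, obtaining a set $S_{\tau,c}\in\F$ on each copy $c$. For each $j$, let $S^j$ maximize $w^j\cdot S_{\tau,c}$ among those $(\tau,c)$ with $y_\tau(c)=j$.

\begin{proposition}\label{prop:extract}
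If the mechanism is BIC and IR and has revenue at least $\alpha\opt$, then
\[
\Ex\sum_jw^j\cdot S^j\ \ge\ \alpha W-Mp\Big(\sqrt{p/k}+\frac{2(|E|+1)}{k}\Big).
\]
\end{proposition}

\section{Formal Theorem Statements}\label{sec:theorems}

The remaining proofs are in Appendix~\ref{app:theorems}.

\begin{theorem}\label{thm:main}
Let $\F$ be any set system containing $\emptyset$, and let $A$ be an $\alpha$-approximation for ZSW($\F$). Given an instance of MDMDP($\F$), rationals $\alpha\in(0,1]$ and $\epsilon,\eta\in(0,1)$, and black-box access to $A$, one can compute a mechanism that, with probability at least $1-\eta$, is BIC, is ex-post IR, and has revenue at least $(1-\epsilon)\alpha\opt$.

Computing and running the mechanism take time polynomial in the input length, $1/\alpha$, $1/\epsilon$ and $\log(1/\eta)$, counting each call to $A$ as one step. Each run makes at most one call. If $A$ is instead an $\alpha$-centered algorithm, the same holds, and the allocation rule is a distribution over virtual implementations of $A$.
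\end{theorem}

In Example~1 we have $\opt\le mn$. So for constant $\alpha$, the case $z=0$ with $\epsilon/(mn)$ in place of $\epsilon$ recovers the revenue guarantee of~\cite[Theorem~1]{CDW13a}. In the next three statements we assume that membership in $\F$ can be tested in polynomial time.

\begin{theorem}\label{thm:converse}
Given a zero-sum list for $\F$ and $\delta\in(0,1)$, one can find a solution of expected value at least $(\alpha-\delta)W$ by calling an $\alpha$-approximation for single-bidder MDMDP on powers $\F^N$. The number and size of the calls, $N$, and the remaining work are polynomial in the input length and $1/\delta$. If we are also given $U\ge1$ with $\max_j\|w^j\|_\infty\le UW$, then all valuations can be taken coordinatewise non-negative, at the cost of polynomial dependence on $U$.
\end{theorem}

\begin{corollary}\label{cor:equiv}
Let $\mathcal C$ be a class of set systems closed under (efficiently constructible) powers, and let $\alpha\in(0,1]$. If one of the following problems on $\mathcal C$ has a polynomial-time $(\alpha-\delta)$-approximation for every constant $\delta>0$, then so do the other two: ZSW, MDMDP, and single-bidder MDMDP.
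\end{corollary}

\begin{proposition}\label{prop:nopower}
For every class $\mathcal C$, closed under powers or not, if one of these three problems has a $(1-\delta)$-approximation running in time polynomial in the input length and $1/\delta$, then so do the other two.
\end{proposition}

For $\emptyset\in\Q\subseteq\F$, let $\inr(\Q,\F)$ be the largest $\alpha\in[0,1]$ such that $z+\alpha\,\conv(\F)\subseteq\conv(\Q)$ for some vector $z$.

\begin{corollary}\label{cor:inradius}
We have
\[
\inf_{N,\D}\ \frac{\opt(\Q^N,\D)}{\opt(\F^N,\D)}=\inr(\Q,\F),
\]
where $\D$ ranges over the instances on $\F^N$ with positive optimal revenue. Single-bidder instances give the same infimum.
\end{corollary}

We end with the applications. A proof of the Unique Games Conjecture is given in the recent preprint~\cite{UG}; we keep the conjecture as an explicit hypothesis.

\begin{proposition}\label{prop:void}
Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time algorithm satisfies~\eqref{eq:old} with $\alpha\ge|E|^{-O(1)}$, either for bipartite cuts or for quadratic valuations.
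\end{proposition}

\begin{corollary}\label{cor:cuts}
For every constant $\delta>0$, MDMDP for bipartite cuts has a polynomial-time $(1/K_G-\delta)$-approximation. If the Unique Games Conjecture holds and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, it has no polynomial-time $(1/K_G+\delta)$-approximation, even for one bidder with non-negative edge values.
\end{corollary}

\begin{corollary}\label{cor:quad}
MDMDP for quadratic valuations over $n$ items has a polynomial-time $\Omega(1/\log n)$-approximation. For some $\gamma>0$, it has no polynomial-time $(\log n)^{-\gamma}$-approximation unless NP has randomized quasi-polynomial-time algorithms, even for one buyer whose coefficients are all non-negative.
\end{corollary}

\appendix

\section{Omitted Proofs from Sections~\ref{sec:notation} and~\ref{sec:flows}}\label{app:flows}

\begin{prevproof}{Fact}{fact:basic}
(a) A zero-sum list restricts to a zero-sum list on each copy. Solve the copies separately.

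(b) Since $\emptyset\in\F$, we have $h\ge0$. For $S\in\F$, it follows that $w^j\cdot S\le W$ and $-w^j\cdot S=\sum_{j'\ne j}w^{j'}\cdot S\le W$.

(c) IR gives $\opt\le V$. For a type $b\in T_i$, offer bidder $i$ a set maximizing $v_b\cdot S$ at price $\|v_b\|$, and charge nobody else. This is BIC, and it is IR because valuations are non-negative on $\F$. So $\opt\ge q_b\|v_b\|$ for each of the $K$ types.
\end{prevproof}

\begin{prevproof}{Lemma}{lem:dual}
(a) Add to the revenue the non-negative terms $\lambda_{ab}\big(u_a-u_b-(v_a-v_b)\cdot\pi_b\big)$. The result is $\sum_b\psi_b\cdot\pi_b-\sum_b\mu_bu_b\le\sum_b\psi_b\cdot\pi_b$. For any allocation rule $X$ with interim rule $\pi$,
\begin{equation}\label{eq:interim}
\sum_b\psi_b\cdot\pi_b=\Ex[\Phi_\lambda(t)\cdot X(t)],
\end{equation}
and this is at most $\Ex[h(\Phi_\lambda(t))]$.

(b) Collecting the coefficient of each $v_b$ gives $\sum_b\psi_b=\sum_b\mu_bv_b$, a non-negative combination of valuations.
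\end{prevproof}

\begin{prevproof}{Lemma}{lem:centered}
By Definition~\ref{def:centered} and Lemma~\ref{lem:dual},
\[
\Ex[\Phi_\lambda\cdot A(\Phi_\lambda)]\ge\alpha\,\Ex[h(\Phi_\lambda)]+(1-\alpha)\,g\cdot z\ge\alpha\opt .
\]
\end{prevproof}

\begin{prevproof}{Lemma}{lem:list}
Let $t^1,\ldots,t^\ell$ be independent draws from $\tilde\D$, and put $Z^j=Z(t^j)$ and $Y=\sum_jZ^j$. Let $S^1,\ldots,S^\ell,S^0$ be the algorithm's answer on $(Z^1,\ldots,Z^\ell,-Y)$. If the real profile is drawn from $\tilde\D$, the rule $X_\lambda$ builds a list with exactly this distribution, independent of the position $j$. Therefore
\[
\Ex_{t\sim\D}[\Phi_\lambda(t)\cdot X_\lambda(t)]=\Ex_{t\sim\tilde\D}[Z(t)\cdot X_\lambda(t)]=\frac1\ell\,\Ex\sum_{j=1}^\ell Z^j\cdot S^j .
\]
The approximation guarantee and $h(-Y)\ge0$ give
\[
\Ex\sum_{j=1}^\ell Z^j\cdot S^j\ge\alpha\sum_{j=1}^\ell\Ex[h(Z^j)]+\Ex[Y\cdot S^0].
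\]
As $h$ is positively homogeneous, $\Ex[h(Z^j)]=\Ex_{t\sim\D}[h(\Phi_\lambda(t))]\ge\opt$. By Lemma~\ref{lem:dual}(b), $Y\cdot S^0\ge-\|Y-\ell g\|$.

It remains to bound $\Ex\|Y-\ell g\|$. Write $Z(t)=\sum_bc_b(t)\psi_b$, where $c_b(t)=\omega(t)\mathbf 1[t_i=b]/q_b$ for $b\in T_i$. Since $\omega(t)\le Kq_{t_i}$, we have $0\le c_b\le K$. Under $\tilde\D$ the mean of $c_b$ is $1$, so its variance is at most $K$. Hence
\[
\Ex\|Y-\ell g\|\le\sum_b\|\psi_b\|\ \Ex\Big|\sum_jc_b(t^j)-\ell\Big|\le\sqrt{\ell K}\sum_b\|\psi_b\| .
\]
Dividing by $\ell$ completes the proof.
\end{prevproof}

\section{Omitted Proofs from Section~\ref{sec:revenue}}\label{app:revenue}

\begin{prevproof}{Lemma}{lem:sep}
The list $(d,-d)$ has optimum $W=h(d)+h(-d)\ge\|d\|$, with equality when $d$ is a valuation. One run returns a value that is at most $W$ and has mean at least $\alpha W$. So the value is at least $\alpha W/2$ with probability at least $\alpha/2$. After the repetitions, $W\le L(d)\le2W/\alpha$ except with probability $\eta/(4K^2)$. There are at most $2K^2$ vectors $d$.
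\end{prevproof}

\begin{prevproof}{Lemma}{lem:pair}
Prices are non-negative and one option is free, which gives ex-post IR and non-negative revenue. Whichever pair is drawn, a bidder either has no influence or chooses from a fixed menu, so no misreport helps. When $\{a,b\}$ is drawn, $a$ prefers $S^+$ and $b$ prefers $S^-$, each by the margin
\[
\tfrac12(v_a-v_b)\cdot(S^+-S^-)=\alpha L_{ab}/4 .
\]
That pair is drawn with probability at least $2/K^2$.
\end{prevproof}

\begin{prevproof}{Lemma}{lem:learn}
We use the regret bound for following the regularized leader~\cite[Theorem~2.11]{SS}. It states the following. Let $f_1,\ldots,f_R$ be affine functions on a compact convex set, with gradients of Euclidean norm at most $K$, and let $y^s$ minimize $\sum_{s'<s}f_{s'}(y)+\|y\|_2^2/(2\zeta)$. Then every $y$ in the set satisfies
\[
\sum_s\big(f_s(y^s)-f_s(y)\big)\le\|y\|_2^2/(2\zeta)+\zeta RK^2 .
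\]
Apply it in the coordinates $y_{ab}=L_{ab}\lambda_{ab}$. There are at most $K^2$ of them, the partial derivatives $-(v_a-v_b)\cdot S^s_b/L_{ab}$ lie in $[-1,1]$, and $\|y\|_2\le|\lambda|\le B$. So for all $\lambda\in\Lambda$,
\begin{equation}\label{eq:regret}
\hat f(\lambda)\ge\frac1R\sum_sf_s(\lambda^s)-\frac{3BK}{2\sqrt R}\ge\frac1R\sum_sf_s(\lambda^s)-\xi .
\end{equation}

Let $\pi^s$ be the interim rule of $X_{\lambda^s}$, so that $\pi=\frac1R\sum_s\pi^s$. Given the earlier rounds, $S^s_b$ has mean $\pi^s_b$. By~\eqref{eq:interim} and the responder property, $f_s(\lambda^s)$ then has conditional mean at least $\alpha\opt-\xi$. Consider these sequences, each with a permitted deviation:
\begin{itemize}
\item $f_s(\lambda^s)$, which lies in $[-2B,2B]$ by~\eqref{eq:psi}, with deviation $\xi$;
\item $(v_a-v_b)\cdot S^s_b\in[-L_{ab},L_{ab}]$ for each pair, with deviation $\kappa L_{ab}$;
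\item $\sum_bq_bv_b\cdot S^s_b\in[0,\hat V]$, with deviation $\xi$.
\end{itemize}
Note that $\hat V\le B$ and $\kappa\ge\xi/B$. By the Azuma--Hoeffding inequality, the average of any one sequence differs from the average of its conditional means by more than the permitted deviation with probability at most $2\exp(-R\xi^2/(8B^2))\le\eta/(6K^2)$. There are at most $3K^2$ sequences. If none deviates, then (b) and (c) hold, and~\eqref{eq:regret} gives (a).
\end{prevproof}

\begin{prevproof}{Lemma}{lem:lp}
Put $\rho=\alpha\opt-3\xi\ge0$. We claim that {\em every} flow satisfies
\begin{equation}\label{eq:allflows}
\hat f(\lambda)+\kappa|\lambda|\ge\rho .
\end{equation}
For $|\lambda|\le B$ this follows from (a). Otherwise let $\theta=B/|\lambda|<1$, so that $\theta\lambda\in\Lambda$. Since $\hat f$ is affine and $\hat f(0)\le\hat V$,
\[
\hat f(\lambda)=\hat f(\theta\lambda)+\Big(\frac1\theta-1\Big)\big(\hat f(\theta\lambda)-\hat f(0)\big)\ge\rho-\frac{\hat V}{\theta}=\rho-\kappa|\lambda| .
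\]

The dual of the program in Step~2 maximizes, over all flows,
\[
\sum_{a,b}\lambda_{ab}\big((v_a-v_b)\cdot\hat\pi_b-\kappa L_{ab}\big)=\hat f(0)-\hat f(\lambda)-\kappa|\lambda| .
\]
It is feasible, and by~\eqref{eq:allflows} its value is at most $\hat f(0)-\rho$. By strong duality the primal is feasible, with $\sum_bq_bu_b\le\hat f(0)-\rho$. Finally, $\hat f(0)=\sum_bq_bv_b\cdot\hat\pi_b$.
\end{prevproof}

\begin{prevproof}{Proposition}{prop:correct}
In the main part, a truthful type $b$ has utility exactly $u_b\ge0$ in every realization. With Lemma~\ref{lem:pair}, this gives ex-post IR.

By the constraints of Step~2 and (b), the gain in the main part to type $a$ from reporting $b$ is
\[
u_b+(v_a-v_b)\cdot\pi_b-u_a\le2\kappa L_{ab} .
\]
The pair mechanism runs with probability $\epsilon/2$, so it contributes a loss of at least $\epsilon\alpha L_{ab}/(4K^2)=2\kappa L_{ab}$. Hence the mechanism is BIC.

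By Lemma~\ref{lem:lp} and (c), the main part has revenue at least $\alpha\opt-4\xi\ge(1-\epsilon/2)\alpha\opt$. The total revenue is therefore at least $(1-\epsilon/2)^2\alpha\opt\ge(1-\epsilon)\alpha\opt$.
\end{prevproof}

\section{Omitted Proofs from Section~\ref{sec:converse}}\label{app:converse}

\begin{prevproof}{Lemma}{lem:lower}
Choose $x^j\in\F$ with $w^j\cdot x^j=h(w^j)$. Let $x_\tau\in\F^N$ equal $x^{y_\tau(c)}$ on copy $c$. Each index $j$ occurs on $N/p$ copies. So $G\cdot x_\tau$ is a number $C\ge0$ independent of $\tau$, and $w_\tau\cdot x_\tau=\Delta$. For $\tau'\ne\tau$, pairwise independence gives
\[
w_\tau\cdot x_{\tau'}=\frac N{p^2}\Big(\sum_jw^j\Big)\cdot\Big(\sum_{j'}x^{j'}\Big)=0 .
\]
For every $\beta$ and $\tau\in\B_\beta$, offer $x_\tau$ at price $k^\beta\Delta$. Type $\tau$ gets utility $k^\beta C\ge0$ from its own option. It values every other option at $k^\beta C$, and prices are non-negative. So the mechanism is BIC and IR, and each of the $k^2$ types contributes $\nu\Delta$ to the revenue.
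\end{prevproof}

\begin{prevproof}{Lemma}{lem:upper}
Both $g_\tau\cdot x$ and $G\cdot x$ are at most $\Gamma$ for $x\in\conv(\F^N)$. Let $P_\tau$ be the expected payment of type $\tau$. For $\tau\in\B_\beta$ and $\tau'\in\B_{\beta-1}$, BIC gives $P_\tau\le k^\beta g_\tau\cdot(\pi_\tau-\pi_{\tau'})+P_{\tau'}$, and IR gives $P_{\tau'}\le k^{\beta-1}\Gamma$. Let a bar denote the average over a block. Averaging over $\tau'$,
\[
k^{-\beta}P_\tau\le g_\tau\cdot(\pi_\tau-\bar\pi_{\beta-1})+\Gamma/k .
\]
By IR this also holds for $\beta=1$, with $\bar\pi_0=0$. Sum over all types, using $\sum_{\tau\in\B_{\beta+1}}g_\tau\cdot\bar\pi_\beta=\sum_{\tau\in\B_\beta}\bar g_{\beta+1}\cdot\pi_\tau$. The offset $G$ cancels in every block but the last, and the revenue divided by $\nu$ is at most
\[
\sum_\tau w_\tau\cdot\pi_\tau-\sum_{\beta<k}\sum_{\tau\in\B_\beta}\bar w_{\beta+1}\cdot\pi_\tau+\sum_{\tau\in\B_k}G\cdot\pi_\tau+k\Gamma .
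\]
The third term is at most $k\Gamma$.

To bound the second term, fix a block, and let $\phi_j(c)$ be the fraction of its types with $y_\tau(c)=j$. For uniform $c$, this has mean $1/p$ and, by pairwise independence, variance at most $1/(pk)$. Since the list sums to zero, the block average $\bar w$ equals $\sum_j(\phi_j(c)-1/p)w^j$ on copy $c$. So for every $x\in\conv(\F^N)$,
\[
|\bar w\cdot x|\le M\sum_c\sum_j|\phi_j(c)-1/p|\le MNp/\sqrt{pk}=MN\sqrt{p/k}.
\]
The second term has fewer than $k^2$ such summands.
\end{prevproof}

\begin{prevproof}{Proposition}{prop:extract}
Each $j$ equals $y_\tau(c)$ for exactly $k^2N/p$ choices of $(\tau,c)$. A maximum is at least an average, so
\[
\Ex\sum_jw^j\cdot S^j\ge\frac{p}{k^2N}\sum_\tau w_\tau\cdot\pi_\tau .
\]
By Lemmas~\ref{lem:lower} and~\ref{lem:upper}, $\sum_\tau w_\tau\cdot\pi_\tau\ge\alpha k^2\Delta-k^2MN\sqrt{p/k}-2k\Gamma$. Substitute the values of $\Delta$ and $\Gamma$.
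\end{prevproof}

\section{Omitted Proofs from Section~\ref{sec:theorems}}\label{app:theorems}

\subsection{The Reductions.}

\begin{prevproof}{Theorem}{thm:main}
Combine Lemmas~\ref{lem:sep} and~\ref{lem:learn}, Proposition~\ref{prop:correct} and Section~\ref{sec:runtime}. For centered $A$, use the responders of Lemma~\ref{lem:centered}, which are virtual implementations of $A$. The sets $S^\pm$ of the pair mechanism are then outputs of $A$ on $\pm d$ with particular coins. Choosing between them is the virtual implementation in which the owner of the pair submits $d$ or $-d$, according to her type, and the others submit $0$.
\end{prevproof}

\begin{prevproof}{Theorem}{thm:converse}
Scale the list to integers, and take $U=1$ if $U$ is not given. If $W=0$, the all-$\emptyset$ solution is optimal. Otherwise $1\le W\le\sum_j\|w^j\|_1$. So one of polynomially many guesses $M\in\{U,2U,4U,\ldots\}$ satisfies $UW\le M<2UW$. By Fact~\ref{fact:basic}(b) this $M$ is admissible in Section~\ref{sec:converse}. If $U$ was given, it also makes the valuations coordinatewise non-negative.

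Choose $k$, polynomial in $r$, $|E|$, $U$ and $1/\delta$, so that the error in Proposition~\ref{prop:extract} is at most $\delta W/2$ for this $M$. The instance has polynomial size, since $N\le p^2k^2$ and $k^\beta$ has $O(k\log k)$ bits.

For each guess, run the revenue algorithm $\lceil\log_2(2/\delta)\rceil$ times and extract a solution from each output. A wrong guess may give an invalid instance, so cut off every run at its time bound and discard infeasible answers. Return the best solution found, including the all-$\emptyset$ one. With probability at least $1-\delta/2$, some run with the right guess succeeds. The expected value is thus at least $(1-\delta/2)(\alpha-\delta/2)W\ge(\alpha-\delta)W$.
\end{prevproof}

\begin{prevproof}{Corollary}{cor:equiv}
Theorem~\ref{thm:main} leads from ZSW to MDMDP, which contains the single-bidder problem. Theorem~\ref{thm:converse} leads back to ZSW.
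\end{prevproof}

\begin{prevproof}{Proposition}{prop:nopower}
Only the step from single-bidder MDMDP to ZSW is new. Guess $M\in[W,2W)$ as above, and let $G\in\mathbb{Q}^E$ have all coordinates $M$. For each member $w$ of the list, take two equally likely types with $v_a=G+w$ and $v_b=2G+w$. Lemma~\ref{lem:dual}(a), with $\lambda_{ba}=1/2$ and $\lambda_{ab}=0$, bounds the revenue of any BIC, IR mechanism by $\frac12(w\cdot\pi_a+h(v_b))$.

Let $x_a$ and $x_b$ maximize $w$ and $v_b$ over $\F$. Adding the two optimality inequalities gives $G\cdot x_b\ge G\cdot x_a$. So selling $x_a$ at price $v_a\cdot x_a$, and $x_b$ at price $v_b\cdot x_b-G\cdot x_a$, is BIC and IR. Its revenue is $\frac12(h(w)+h(v_b))$. A $(1-\delta')$-approximate mechanism therefore has
\[
w\cdot\pi_a\ge h(w)-\delta'\big(h(w)+h(v_b)\big)\ge h(w)-2\delta'M(|E|+1).
\]
Run it on type $a$. With $\delta'=\delta/(8r(|E|+1))$, the total error over the list is at most $\delta W/2$. Failed runs and wrong guesses are handled as before, separately for each $w$.
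\end{prevproof}

\begin{prevproof}{Corollary}{cor:inradius}
Suppose $z+\alpha\,\conv(\F)\subseteq\conv(\Q)$. Then $z\in\conv(\Q)$, as $\emptyset\in\F$. Given a BIC, IR mechanism on $\F^N$, replace its expected allocation $x$ at each profile by $\alpha x+(z,\ldots,z)\in\conv(\Q^N)$, and multiply payments by $\alpha$. Each type's utilities are multiplied by $\alpha$ and shifted by a non-negative constant. So BIC and IR persist, and the infimum is at least $\inr(\Q,\F)$.

Now let $\inr(\Q,\F)<\alpha\le1$. The compact convex sets $\conv(\Q)-\alpha S$, for $S\in\F$, have no common point. Strictly separating their product from the diagonal subspace gives rational vectors $(w^S)_{S\in\F}$ with sum zero and
\[
0\le\sum_{S\in\F}\max_{S'\in\Q}w^S\cdot S'<\alpha\sum_{S\in\F}w^S\cdot S\le\alpha W .
\]
Build the instance of Section~\ref{sec:converse} for this list, with $M=W$. A mechanism on $\Q^N$ yields a solution inside $\Q$, whose value is at most the first sum. By Proposition~\ref{prop:extract}, for large $k$ no such mechanism earns $\alpha\,\opt(\F^N,\D)$.
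\end{prevproof}

\subsection{The Applications.}
We use the following results on maximizing $a(\sigma)=\sum_{j<j'}a_{jj'}\sigma_j\sigma_{j'}$ over $\sigma\in\{\pm1\}^n$.
\begin{itemize}
\item If $a$ is supported on a bipartite graph, then for every constant $\delta>0$ there is a polynomial-time $(1/K_G-\delta)$-approximation. Under the Unique Games Conjecture, achieving $1/K_G+\delta$ is NP-hard~\cite{RS}.
\item For general $a$ there is a polynomial-time $\Omega(1/\log n)$-approximation~\cite{CWirth}. For some $\gamma_0>0$, achieving $(\log n)^{-\gamma_0}$ is quasi-NP-hard~\cite{ABHKS}.
\end{itemize}
In the hardness arguments, a guarantee in expectation becomes one with high probability, at negligible loss, by taking the best of polynomially many runs.

\begin{prevproof}{Proposition}{prop:void}
Let $f$ be the weight of a cut, or of a bundle in Example~3, and let $S_0$ be any solution. In both settings, $S\mapsto f(S\triangle S_0)-f(S_0)$ is an objective of the same form. So an algorithm satisfying~\eqref{eq:old} improves any non-optimal solution with probability at least $\alpha/2$. For polynomially bounded integer weights, repeating this finds an optimum in polynomial time with high probability.

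Unweighted Max-Cut is a special case of both problems. The cut function of a graph is quadratic. Replacing each edge by a path of two edges, with weights $+1$ and $-1$, gives a bipartite graph with the same maximum cut value.
\end{prevproof}

\begin{prevproof}{Corollary}{cor:cuts}
Let $w(\sigma)=\sum_{jj'\in E}w_{jj'}\sigma_j\sigma_{j'}$, and let $z=(\frac12,\ldots,\frac12)$ be the mean of a uniformly random cut. The cut defined by $\sigma$ has weight $w\cdot z-\frac12w(\sigma)$. So the algorithm of~\cite{RS}, applied to $-w$, is $(1/K_G-\delta/2)$-centered, and Theorem~\ref{thm:main} applies.

For hardness, flipping all signs on one side of the graph negates $w(\sigma)$. Hence the list $(w,-w)$ has optimum $W=\max_\sigma w(\sigma)$. A solution $(\sigma,\sigma')$ has value $\frac12(w(\sigma')-w(\sigma))$, and so yields a sign vector on which the form is at least that value. Also $|w_{jj'}|=|\Ex_\sigma[w(\sigma)\sigma_j\sigma_{j'}]|\le W$. Powers correspond to disjoint unions of bipartite graphs. Theorem~\ref{thm:converse}, with $U=1$ and error $\delta/2$, therefore transfers the hardness result of~\cite{RS}.
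\end{prevproof}

\begin{prevproof}{Corollary}{cor:quad}
Encode a bundle $S$ by $\sigma(S)_j=2\cdot\mathbf 1[j\in S]-1$, and let $z$ be the mean allocation for a uniformly random bundle. The weight of a bundle is then $w\cdot z$ plus a multilinear polynomial in $\sigma$ of degree at most two, with no constant term. Multiplying its linear terms by a new sign $\sigma_0$ gives a quadratic form that is invariant under negating all signs, so we may assume $\sigma_0=1$. The algorithm of~\cite{CWirth} is thus $\Omega(1/\log n)$-centered, and Theorem~\ref{thm:main} applies.

For hardness, let $a$ be a form on $n$ signs. Let $s^1,\ldots,s^r\in\{\pm1\}^n$ be the rows of $n$ columns of a Hadamard matrix of order $r<2n$. Put $f^l(S)=a(s^l\circ\sigma(S))$, where $\circ$ is the coordinatewise product. The columns are orthogonal, so $\sum_lf^l$ vanishes identically. The coefficient vectors $w^l$ of the functions $f^l-f^l(\emptyset)$ therefore form a zero-sum list. A solution has value $\sum_lf^l(S^l)$, and $W=r\max_\sigma a(\sigma)$. So an approximation for the list gives one for $a$ with the same ratio.

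Each coefficient of $w^l$ is a signed sum of at most three bundle weights. By Fact~\ref{fact:basic}(b), we may take $U=3$. An instance on a power is a quadratic instance on $nN=n^{O(1)}$ items with no terms between different copies. Theorem~\ref{thm:converse} with $\delta=1/n$ now transfers the hardness result of~\cite{ABHKS}, for any $\gamma<\gamma_0$.
\end{prevproof}

\end{document}
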